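\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haus}[1]{\mathscr{H}^{#1}}
\newcommand{\Leb}[1]{\mathscr{L}^{#1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\NL}{\mathrm{NL}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Capa}{Cap}
\allowdisplaybreaks

\begin{document}

\title{A cubic interpolation inequality for the fractional variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

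\keywords{Fractional gradient, fractional variation, Gagliardo--Nirenberg inequality, chain rule, Wolff potential, Liouville theorem}
\subjclass[2020]{Primary 46E35. Secondary 42B20, 31C45}

\begin{abstract}
We prove that, for every $n\ge1$ and $\alpha\in(0,1)$, bounded functions with bounded fractional variation satisfy
\[
\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^3}{|x-y|^{n+\alpha}}\,dx\,dy\le c_{n,\alpha}\,\|f\|_{L^\infty(\R^n)}^2\,|D^\alpha f|(\R^n).
\]
The exponent $3$ cannot be lowered, and for $\alpha=1$ no exponent works. More precisely, $BV^\alpha\cap L^\infty$ embeds into $B^{\alpha/p}_{p,q}$ if and only if $q\ge\max\{p,\frac{2p}{p-1}\}$. As a consequence, the fractional variation of a bounded function vanishes on sets of zero $(\frac{2\alpha}3,\frac32)$-capacity, and it obeys a chain rule with an explicit quadratic correction and an integrable cubic remainder. The proof combines the monotonicity of $L^1$ norms along the heat flow with a Liouville theorem for the equation $f\,D^\alpha f=0$.
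\end{abstract}

\maketitle

\section{Introduction}

\subsection{The fractional variation}
Fix $n\ge1$ and $\alpha\in(0,1)$. We consider the fractional gradient
\[
\nabla^\alpha f(x)=\int_{\R^n}(f(y)-f(x))\,K(y-x)\,dy,
\]
where
\[
K(z)=\mu_{n,\alpha}\frac{z}{|z|^{n+\alpha+1}},
\qquad
\mu_{n,\alpha}=2^\alpha\pi^{-\frac n2}\frac{\Gamma(\frac{n+\alpha+1}2)}{\Gamma(\frac{1-\alpha}2)},
\]
see \cites{SS18,Sil20}. Its Fourier symbol is $i\xi|\xi|^{\alpha-1}$, and we write $\diverg^\alpha$ for the corresponding divergence. Following Comi and Stefani \cite{CS19} and Comi, Spector and Stefani \cite{CSS22}, a function $f\in L^p(\R^n)$ belongs to $BV^{\alpha,p}(\R^n)$ if there is a finite $\R^n$-valued Radon measure $D^\alpha f$ such that
\[
\int_{\R^n}f\,\nabla^\alpha\varphi\,dx=-\int_{\R^n}\varphi\,dD^\alpha f
\quad\text{for all }\varphi\in C_c^\infty(\R^n).
\]
We abbreviate $BV^\alpha=BV^{\alpha,1}$. For $\beta\in(0,1)$ and $\delta_hf=f(\cdot+h)-f$, the Besov and Gagliardo seminorms are
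\[
[f]_{B^\beta_{p,q}}=\Big\||h|^{-\beta}\|\delta_hf\|_{L^p}\Big\|_{L^q(\R^n;\,|h|^{-n}dh)},
\qquad
[f]_{W^{\beta,p}}=[f]_{B^\beta_{p,p}},
\]
and $B^\beta_{p,q}$, $W^{\beta,p}$ are the spaces of $L^p$ functions for which they are finite. By \cite{CS19},
\begin{equation}\label{eq:sandwich}
W^{\alpha,1}(\R^n)\subsetneq BV^\alpha(\R^n)\subset B^\alpha_{1,\infty}(\R^n).
\end{equation}

The nonlinear tools of the $BV$ theory do not carry over to $BV^\alpha$. There is no coarea formula \cite{CS19}. In \cite{CS23}, motivated by a question of Shieh and Spector \cite{SS18}, Comi and Stefani showed that the local chain rule fails, and that for $n=1$ the space $BV^\alpha$ is not stable under $f\mapsto|f|$. So a bound on $\|f\|_{L^\infty}$ cannot be exploited through truncations or level sets.

The fine theory is incomplete as well. By \cite{CSS22}, the fractional variation of a bounded function vanishes on $\Haus{n-\alpha}$-negligible sets, while Lebesgue points exist $\Haus{n-\alpha+\eps}$-a.e.\ for every $\eps>0$. As explained in \cite[Section~1.3]{CS22}, this mismatch is the obstacle to a Leibniz rule for two functions with bounded fractional variation.

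In this paper we determine the exact critical Besov regularity of bounded $BV^\alpha$ functions, and we use it to recover a nonlinear calculus for them.

\subsection{The cubic inequality}
Our main result is the following.

\begin{theorem}[Cubic inequality]\label{res:cubic}
Let $n\ge1$ and $\alpha\in(0,1)$. There is a constant $c_{n,\alpha}>0$ such that
\begin{equation}\label{eq:cubic}
\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^3}{|x-y|^{n+\alpha}}\,dx\,dy\le c_{n,\alpha}\,\|f\|_{L^\infty}^2\,|D^\alpha f|(\R^n)
\end{equation}
for all $f\in BV^{\alpha,\infty}(\R^n)$.
\end{theorem}

The left-hand side is $[f]^3_{W^{\alpha/3,3}}$. Interpolating \eqref{eq:sandwich} with $L^\infty$ only gives $f\in B^{\alpha/p}_{p,\infty}$, that is, a separate bound at each scale. Inequality \eqref{eq:cubic} says that for $p=3$ the contributions of all scales are summable. To our knowledge, no embedding of $BV^\alpha\cap L^\infty$ into $B^{\alpha/p}_{p,q}$ with $q<\infty$ was known. For $\alpha=1$ there is none, as the characteristic function of a ball shows.

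The exponent $3$ is the true threshold for all $n$ and $\alpha$, and Theorem~\ref{res:cubic} settles the whole critical line. Here $p'=\frac p{p-1}$, with $1'=\infty$.

\begin{theorem}[Optimal Besov regularity]\label{res:besov}
Let $p\in[1,\infty)$ and $q\in[1,\infty]$. The inclusion
\[
BV^\alpha(\R^n)\cap L^\infty(\R^n)\subset B^{\alpha/p}_{p,q}(\R^n)
\]
holds if and only if $q\ge\max\{p,2p'\}$, and in this case
\begin{equation}\label{eq:besov}
[f]_{B^{\alpha/p}_{p,q}}\le c_{n,\alpha,p,q}\,\|f\|_{L^\infty}^{1/p'}\,|D^\alpha f|(\R^n)^{1/p}.
\end{equation}
In particular, $BV^\alpha\cap L^\infty\subset W^{\alpha/p,p}$ if and only if $p\ge3$.
\end{theorem}

Theorem~\ref{res:cubic} can also be read as a statement on classical $BV$ functions. If $s=1-\alpha$ and $u\in BV(\R^n)$, then $f=(-\Delta)^{s/2}u$ satisfies $D^\alpha f=Du$ by \cite[Lemma~3.28]{CS19}. By the lifting property of Besov seminorms, \eqref{eq:cubic} becomes
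\[
[u]^3_{W^{(1+2s)/3,3}}\le c_{n,s}\,\|(-\Delta)^{s/2}u\|_{L^\infty}^2\,|Du|(\R^n).
\]
This lies in the exceptional range of the Gagliardo--Nirenberg inequalities. By a theorem of Brezis and Mironescu \cite{BM18}, the interpolation inequalities between $W^{1,1}$ and $C^{0,s}$ fail for every intermediate exponent. Replacing the H\"older norm with $\|(-\Delta)^{s/2}u\|_{L^\infty}$ restores the inequality at the exponent $3$. For a related reason, $L^\infty$ cannot be replaced with $BMO$ in \eqref{eq:cubic}, see Remark~\ref{rem:bmo}.

\subsection{Fine properties and chain rule}
Let $\Capa$ be the Bessel capacity $C_{2\alpha/3,\,3/2}$, see \cite{AH96}. It vanishes on every set that is $\sigma$-finite with respect to $\Haus{n-\alpha}$. We call $x$ a Lebesgue point of $g$ if $r^{-n}\int_{B_r(x)}|g-g^\star(x)|\,dy\to0$ as $r\to0^+$ for some $g^\star(x)\in\R$. At the other points we set $g^\star=0$.

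\begin{theorem}[Null sets of the fractional variation]\label{res:fine}
Let $f\in BV^{\alpha,\infty}(\R^n)$.
\begin{enumerate}
\item[(i)] $|D^\alpha f|(A)=0$ for every Borel set $A$ with $\Capa(A)=0$.
\item[(ii)] If $g\in BV^{\alpha,p}(\R^n)$ for some $p\in[1,\infty]$, then $|D^\alpha f|$-a.e.\ point is a Lebesgue point of $g$.
\end{enumerate}
\end{theorem}

Taking $g=f$, we see that the fractional variation of a bounded function has no jump part. For $n=1$ the capacity in (i) is the right one, since by \cite{MPV05} every compact set of positive capacity is charged by $|D^\alpha f|$ for some bounded $f$.

For $f,g\in L^\infty(\R^n)$, let $\nabla^\alpha_{\NL}(f,g)$ be the distribution given by the absolutely convergent integral
\begin{equation}\label{eq:NL}
\langle\nabla^\alpha_{\NL}(f,g),\varphi\rangle
=-\frac12\iint(f(y)-f(x))(g(y)-g(x))(\varphi(y)-\varphi(x))K(y-x)\,dx\,dy.
\end{equation}
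For bounded Lipschitz $f,g$, this is the function $x\mapsto\int(f(y)-f(x))(g(y)-g(x))K(y-x)\,dy$ of \cites{CS19,CS22}. For $\Phi\in C^3(\R)$, we set
\[
T_\Phi(f)(x)=\int_{\R^n}\Big[\Phi(f(y))-\Phi(f(x))-\frac{\Phi'(f(x))+\Phi'(f(y))}2\,(f(y)-f(x))\Big]K(y-x)\,dy.
\]

\begin{theorem}[Chain rule and Leibniz rule]\label{res:chain}
Let $f,g\in BV^{\alpha,\infty}(\R^n)$, let $\Phi\in C^3(\R)$, and let $L$ be the maximum of $|\Phi'''|$ on $[-\|f\|_{L^\infty},\|f\|_{L^\infty}]$. The integral defining $T_\Phi(f)$ converges absolutely a.e.,
\begin{equation}\label{eq:remainder}
\|T_\Phi(f)\|_{L^1}\le c_{n,\alpha}\,L\,\|f\|_{L^\infty}^2\,|D^\alpha f|(\R^n),
\end{equation}
and, in the sense of distributions,
\begin{align}
D^\alpha\Phi(f)&=\Phi'(f^\star)\,D^\alpha f+\tfrac12\nabla^\alpha_{\NL}(\Phi'(f),f)+T_\Phi(f)\,\Leb n,\label{eq:chain}\\
D^\alpha(fg)&=f^\star D^\alpha g+g^\star D^\alpha f+\nabla^\alpha_{\NL}(f,g).\label{eq:leibniz}
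\end{align}
If in addition $f\in L^1(\R^n)$, then
\begin{equation}\label{eq:ibp}
\int_{\R^n}f^\star\,dD^\alpha g=-\int_{\R^n}g^\star\,dD^\alpha f.
\end{equation}
\end{theorem}

Thus $\Phi(f)\in BV^{\alpha,\infty}$ if and only if the quadratic term $\nabla^\alpha_{\NL}(\Phi'(f),f)$ is a finite measure. The cubic term in \eqref{eq:chain} is analogous to the defect term of Duchon and Robert \cite{DR00} for the Euler equations. In \cite[Theorem~1.1]{CS22}, formulas \eqref{eq:leibniz} and \eqref{eq:ibp} were proved for $f\in BV^{\alpha,\infty}$ and $g\in W^{\alpha,1}\cap L^\infty$.

\subsection{A Liouville theorem}
Let $w(x)=(1+|x|)^{-n-\alpha}$ and $L^p_w=L^p(\R^n;w\,dx)$. The product $g\,D^\alpha g$ makes sense for every $g\in L^2_w$, as the distribution
\begin{equation}\label{eq:Q}
\langle Q(g),\varphi\rangle=-\frac12\iint g(x)\,g(y)\,(\varphi(y)-\varphi(x))\,K(y-x)\,dx\,dy,
\end{equation}
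see Lemma~\ref{res:Q}. Theorem~\ref{res:cubic} rests on the following rigidity property.

\begin{theorem}[Liouville theorem]\label{res:liouville}
Let $\beta\in(0,1)$ satisfy $\beta>\frac13-(1-\alpha)$, and let $g\in L^2_w\cap W^{\beta,3}_{\loc}(\R^n)$. If
\[
D^\alpha g=v\,\sigma\quad\text{and}\quad Q(g)=z\,\sigma
\]
for some $v,z\in\R^n$ and some non-negative Radon measure $\sigma$, then $g$ is constant.
\end{theorem}

To pass from Theorem~\ref{res:liouville} to Theorem~\ref{res:cubic}, we consider the $\R^{2n}$-valued field
\[
M_f=(\nabla^\alpha f,\ f\,\nabla^\alpha f).
\]
If $|f|\le1$, then $\|M_f\|_{L^1}\le2\|\nabla^\alpha f\|_{L^1}$. The $L^1$ norm of $M_f$ decreases along the heat flow, so its losses at the various scales are summable. Where the loss is small, $M_f$ has almost constant direction, which in the limit is the situation excluded by Theorem~\ref{res:liouville}. Quantitatively, if $f$ oscillates by $\theta$ on a unit ball, then $M_f$ has size $\theta$ and turns by an angle of order at least $\theta$. The loss is therefore at least of order $\theta\cdot\theta^2$, and this explains the cube. Since we argue by compactness, the constant in \eqref{eq:cubic} is not explicit.

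Several ideas come from earlier work. For $n=1$ and $D^\alpha f\ge0$, the function $f$ is, up to constants, the $(1-\alpha)$-dimensional Riesz transform of a positive measure. In that case \eqref{eq:cubic} can be deduced from the symmetrization estimates of Prat \cite{P04} and of Mateu, Prat and Verdera \cite{MPV05}, which are the closest predecessors of Theorem~\ref{res:cubic}. Those estimates use the sign of the measure and require a kernel of dimension less than $1$. Here $D^\alpha f$ is an arbitrary vector measure and the dimension of the kernel is $n-\alpha$.

The reduction of an inequality for Riesz transforms to the non-existence of reflectionless measures is due to Jaye and Nazarov \cite{JN19}, see also \cite{JNRT20}. Theorem~\ref{res:liouville} is a relative of the non-existence theorem of Prat and Tolsa \cite{PT15}. The latter assumes the $L^2$ boundedness of the Riesz transform, which we do not have, and our proof is different. Finally, increments of $L^1$ norms across scales were used to prove endpoint inequalities in \cites{CDDD03,ASW21} and, along the heat flow, in \cite{Sto22}. We apply this device to the nonlinear field $M_f$.

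\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects some elementary lemmas. We prove Theorem~\ref{res:liouville} in Section~\ref{sec:liouville} and Theorem~\ref{res:cubic} in Section~\ref{sec:cubic}; these proofs use only standard facts. Section~\ref{sec:besov} contains the proof of Theorem~\ref{res:besov}, and Section~\ref{sec:fine} those of Theorems~\ref{res:fine} and~\ref{res:chain}.

\section{Preliminaries}\label{sec:prelim}

From now on $s=1-\alpha$. Constants $c>0$ depend only on $n$, $\alpha$ and the exponents involved, while constants $C$ may depend on other fixed data. We fix $\eta\in C^\infty_c(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$, and we set $\eta_R=\eta(\cdot/R)$. We let $\varrho_\eps$ be standard even mollifiers supported in $B_\eps$, and $P_tf=\gamma_t*f$ be the heat semigroup.

\subsection{The distributions \texorpdfstring{$D^\alpha g$ and $Q(g)$}{Dg and Q(g)}}
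For $\varphi\in C^1(\R^n)$, set
\[
\|\varphi\|_*=\sup_x\,(1+|x|)^{n+\frac s2}\big(|\varphi(x)|+(1+|x|)|\nabla\varphi(x)|\big).
\]
Splitting the integral at $|y-x|=\frac12(1+|x|)$, we find
\begin{equation}\label{eq:decay}
\int_{\R^n}|\varphi(y)-\varphi(x)|\,|K(y-x)|\,dy\le c\,\|\varphi\|_*\,w(x).
\end{equation}
By scaling, for all $R>0$,
\begin{equation}\label{eq:cutoff}
|\nabla^\alpha\eta_R(x)|\le c\,R^n(R+|x|)^{-n-\alpha},
\qquad
|\nabla^\alpha\varrho_R(x)|\le c\,(R+|x|)^{-n-\alpha}.
\end{equation}
For $g\in L^1_w$ and $\|\varphi\|_*<\infty$ we can thus define $\langle D^\alpha g,\varphi\rangle=-\int g\,\nabla^\alpha\varphi\,dx$. Note that $L^2_w\subset L^1_w$.

We call a smooth function $\varphi$ \emph{admissible} if $|\varphi|+(1+|x|)|\nabla\varphi|\le C(1+|x|)^{-n-s}$. In that case $\|\varphi-\eta_R\varphi\|_*\to0$ as $R\to\infty$. Hence, if a component $D^\alpha_jg$ is a Radon measure $\nu$ with $|\nu|(B_R)=O(R^n)$ as $R\to\infty$, then
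\begin{equation}\label{eq:admissible}
\langle D_j^\alpha g,\varphi\rangle=\int\varphi\,d\nu\quad\text{for all admissible }\varphi.
\end{equation}

\begin{lemma}\label{res:Q}
The maps $(g,\varphi)\mapsto\langle D^\alpha g,\varphi\rangle$ and $(g,\varphi)\mapsto\langle Q(g),\varphi\rangle$ are well defined and continuous with respect to the norms $\|g\|_{L^2_w}$ and $\|\varphi\|_*$. Moreover:
\begin{enumerate}
\item[(i)] $Q(g+a)=Q(g)+a\,D^\alpha g$ for all $a\in\R$.
\item[(ii)] If $g\in L^2_w$ is locally Lipschitz, then $D^\alpha g=\nabla^\alpha g$ and $Q(g)=g\,\nabla^\alpha g$ on $C_c^\infty(\R^n)$. If $g$ is bounded and Lipschitz, this holds on all $\varphi$ with $\|\varphi\|_*<\infty$.
\item[(iii)] If $g(x)=\tilde g(x_1)$, $\varphi\in C^\infty_c(\R^n)$ and $\tilde\varphi(x_1)=\int_{\R^{n-1}}\varphi(x_1,x')\,dx'$, then
\[
\langle D^\alpha g,\varphi\rangle=\langle D^\alpha\tilde g,\tilde\varphi\rangle\,\mathrm e_1,
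\qquad
\langle Q(g),\varphi\rangle=\langle Q(\tilde g),\tilde\varphi\rangle\,\mathrm e_1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $(\varphi(y)-\varphi(x))K(y-x)$ is symmetric in $(x,y)$. By \eqref{eq:decay} and the Cauchy--Schwarz inequality, it defines a bilinear form on $L^2_w$ of norm at most $c\|\varphi\|_*$. This gives the continuity, and (i) follows by expanding the square, since $\int\nabla^\alpha\varphi\,dx=0$.

For (ii), write $\nabla^\alpha g(x)=\lim_{r\to0}\int_{|y-x|>r}g(y)K(y-x)\,dy$, multiply by $\varphi(x)$ or by $\varphi(x)g(x)$, integrate, and use that $K$ is odd.

For (iii), write $y=x+h$, integrate first in $x'$ and then in $h'$, and use that $\int_{\R^{n-1}}K(h_1,h')\,dh'=\mu_{1,\alpha}\sgn(h_1)|h_1|^{-1-\alpha}\,\mathrm e_1$.
\end{proof}

\begin{lemma}[Inversion]\label{res:inversion}
Let $g\in L^1_w$ and assume that $D^\alpha_jg=\sigma$ is a non-negative Radon measure. Then $\sigma(B_R)=O(R^n)$ as $R\to\infty$, and
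\[
-\int g\,\partial_j\varphi\,dx=\int(-\Delta)^{s/2}\varphi\,d\sigma\quad\text{for all }\varphi\in C^\infty_c(\R^n).
\]
In particular, $D^\alpha_jg=0$ implies $\partial_jg=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:cutoff}, $\sigma(B_R)\le\langle D_j^\alpha g,\eta_R\rangle\le cR^n\|g\|_{L^1_w}$ for $R\ge1$. The function $\psi=(-\Delta)^{s/2}\varphi$ is admissible and $\nabla^\alpha\psi=\nabla\varphi$, so we conclude by \eqref{eq:admissible}.
\end{proof}

\begin{lemma}[Localization]\label{res:local}
Let $g\in L^1_w$ be such that $D^\alpha g$ is a Radon measure, and let $\zeta\in C^\infty_c(\R^n)$. Then $\zeta g\in BV^\alpha(\R^n)$ and $D^\alpha(\zeta g)=\zeta D^\alpha g+H\Leb n$ for some $H\in L^1(\R^n;\R^n)$.
\end{lemma}

\begin{proof}
We have $\nabla^\alpha(\zeta\varphi)(x)-\zeta(x)\nabla^\alpha\varphi(x)=\int\varphi(y)(\zeta(y)-\zeta(x))K(y-x)\,dy$. So the formula holds with $H(y)=\int g(x)(\zeta(y)-\zeta(x))K(y-x)\,dx$, which is integrable by \eqref{eq:decay}.
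\end{proof}

\subsection{The Riesz kernel}
The kernel
\[
k(x)=\mu_{n,-\alpha}\,\frac{x}{|x|^{n-\alpha+1}},\qquad\mu_{n,-\alpha}>0,
\]
has Fourier transform $-i\xi|\xi|^{-1-\alpha}$. Hence every $f\in BV^\alpha(\R^n)$ satisfies
\begin{equation}\label{eq:ftc}
f(x)=\int k(x-y)\cdot dD^\alpha f(y)\quad\text{for a.e.\ }x,
\end{equation}
which is the fractional fundamental theorem of calculus of \cite{CS19}. Since $\|\delta_hk\|_{L^1}=c|h|^\alpha$, it follows that
\begin{equation}\label{eq:translation}
\|\delta_hf\|_{L^1}\le c\,|h|^\alpha\,|D^\alpha f|(\R^n).
\end{equation}
For $n=1$, the kernel $k$ is a positive multiple of $\sgn(x)|x|^{-s}$. In this case $k*\varphi'=(-\Delta)^{s/2}\varphi$ for $\varphi\in C_c^\infty(\R)$, and $D^\alpha(k*\sigma)=\sigma$ for every finite measure $\sigma$.

\begin{lemma}[Approximation]\label{res:approx}
Let $f\in BV^{\alpha,\infty}(\R^n)$ and $f^t=P_tf-P_{1/t}f$ for $t\in(0,1)$. Then $f^t\in W^{1,1}(\R^n)\cap W^{1,\infty}(\R^n)$,
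\[
\|f^t\|_{L^\infty}\le2\|f\|_{L^\infty},\qquad\|\nabla^\alpha f^t\|_{L^1}\le2|D^\alpha f|(\R^n),
\]
and $f^t(x)-f^t(y)\to f(x)-f(y)$ as $t\to0^+$ for a.e.\ $(x,y)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a Schwartz function with zero mean. Then $\Psi=k*\psi$ has admissible components and $\diverg^\alpha\Psi=\psi$. By \eqref{eq:admissible}, $\psi*f=\int\Psi(\cdot-y)\cdot dD^\alpha f(y)$ belongs to $L^1$. Applying this to $\psi=\gamma_t-\gamma_{1/t}$ and to its first derivatives, we get $f^t\in W^{1,1}$. The other claims follow from $\nabla^\alpha f^t=(\gamma_t-\gamma_{1/t})*D^\alpha f$ and $\|\nabla P_{1/t}f\|_{L^\infty}\le c\sqrt t\,\|f\|_{L^\infty}$.
\end{proof}

\section{Proof of the Liouville theorem}\label{sec:liouville}

After a reduction to $n=1$, we regard $\sigma$ as a system of mutually repelling particles on the line. The equation $Q(g)=0$ then prescribes the derivative of the total force $\Pi(x)$ transmitted across the point $x$. Comparing $\Pi$ at two points determines the sign of $g$.

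\begin{proof}[Proof of Theorem~\ref{res:liouville}]
\emph{Step 1: reduction to $n=1$.}
If $v=0$, then $g$ is constant by Lemma~\ref{res:inversion}. Otherwise, after a rotation and a normalization of $\sigma$, we may assume $v=\mathrm e_1$. By Lemma~\ref{res:inversion}, $g(x)=\tilde g(x_1)$. Integrating in the other variables shows that $\tilde g\in L^2_w(\R)\cap W^{\beta,3}_{\loc}(\R)$. By Lemma~\ref{res:Q}(iii), we have $D^\alpha\tilde g\ge0$ and $Q(\tilde g)=z_1D^\alpha\tilde g$. Replacing $g$ with $\tilde g-z_1$ and using Lemma~\ref{res:Q}(i), we may therefore assume
\begin{equation}\label{eq:1d}
n=1,\qquad D^\alpha g=\sigma\ge0,\qquad Q(g)=0.
\end{equation}
By Lemma~\ref{res:inversion}, it suffices to prove that $\sigma=0$.

\smallskip
\emph{Step 2: $\sigma$ has no atoms.}
Since $\beta>\frac13-s$, the Sobolev embedding gives $g\in L^q_{\loc}(\R)$ for some finite $q>1/s$. Given $x_0\in\R$, we test $D^\alpha g$ with $\eta_r(\cdot-x_0)$. By \eqref{eq:cutoff} and H\"older's inequality,
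\[
\sigma(\{x_0\})\le C\,r^{s-\frac1q}\|g\|_{L^q(x_0-1,x_0+1)}+c\,r\int_{|x-x_0|>1}\frac{|g(x)|}{|x-x_0|^{1+\alpha}}\,dx,
\]
and the right-hand side vanishes as $r\to0^+$.

\smallskip
\emph{Step 3: the equation for $\Pi$.}
Fix $J=(-R,R)$, let $\sigma_J$ be the restriction of $\sigma$ to $J$, and set $G=g-k*\sigma_J$. For $\varphi\in C^\infty_c(J)$, Lemma~\ref{res:inversion} gives
\[
-\int G\,\varphi'\,dx=\int_{\R\setminus J}k*\varphi'\,d\sigma=\int\varphi(x)\int_{\R\setminus J}k'(x-y)\,d\sigma(y)\,dx.
\]
The inner integral converges locally uniformly in $J$, because $\sigma(B_r)=O(r)$ as $r\to\infty$. Since $k'<0$ away from the origin, $G$ agrees a.e.\ in $J$ with a non-increasing $C^1$ function, which we still call $G$.

Let $g_\eps=\varrho_\eps*g$, so that $g_\eps\to g$ in $L^2_w$, and let $\sigma_\eps=\varrho_\eps*\sigma_J$. For small $\eps$, on $\supp\varphi$ we have $\nabla^\alpha g_\eps=\sigma_\eps$ and $g_\eps=k*\sigma_\eps+\varrho_\eps*G$. By Lemma~\ref{res:Q}(ii) and the oddness of $k$,
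\[
\langle Q(g_\eps),\varphi\rangle=\frac12\iint(\varphi(b)-\varphi(a))\,k(b-a)\,\sigma_\eps(a)\sigma_\eps(b)\,da\,db+\int\varphi\,(\varrho_\eps*G)\,\sigma_\eps\,dx.
\]
The kernel in the double integral extends continuously to the diagonal, because $s<1$. Letting $\eps\to0^+$ and writing $\varphi(b)-\varphi(a)=\int_a^b\varphi'\,dx$, we obtain
\[
0=\int\varphi'\,\Pi\,dx+\int\varphi\,G\,d\sigma,
\qquad\text{where}\quad
\Pi(x)=\iint_{\{a<x<b\}}k(b-a)\,d\sigma_J(a)\,d\sigma_J(b).
\]
Note that $\Pi\in L^1(\R)$ by Tonelli's theorem. Thus $\Pi'=G\,\sigma$ in $J$.

Consequently, there is a set $Z\subset J$ of full Lebesgue measure with the following properties. For $x\in Z$, both $\Pi(x)$ and $|k|*\sigma_J(x)$ are finite and $g(x)=k*\sigma_J(x)+G(x)$. For $x<x'$ in $Z$,
\begin{equation}\label{eq:upper}
\Pi(x')-\Pi(x)=\int_{(x,x')}G\,d\sigma\le G(x)\,\sigma((x,x')).
\end{equation}

\smallskip
\emph{Step 4: the sign of $g$.}
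Let $x<x'$ be in $Z$. Since $\sigma$ has no atoms and $k$ decreases on $(0,\infty)$,
\begin{align*}
\Pi(x')-\Pi(x)
&=\iint_{\{x<a<x'<b\}}k(b-a)\,d\sigma_J\,d\sigma_J-\iint_{\{a<x<b<x'\}}k(b-a)\,d\sigma_J\,d\sigma_J\\
&\ge\sigma((x,x'))\bigg[\int_{\{b>x'\}}k(b-x)\,d\sigma_J(b)-\int_{\{a<x\}}k(x-a)\,d\sigma_J(a)\bigg].
\end{align*}
Assume that $\sigma((x,R))>0$, and let $x_*=\sup\{y\ge x:\sigma((x,y))=0\}<R$. If $x'>x_*$, then $\sigma((x,x'))>0$, so by \eqref{eq:upper} the bracket is at most $G(x)$. Now let $x'\downarrow x_*$ in $Z$. Since $\sigma((x,x_*])=0$, the bracket converges to $-k*\sigma_J(x)$. Therefore $g(x)=k*\sigma_J(x)+G(x)\ge0$.

Suppose that $\sigma\ne0$, and let $a_0=\inf\supp\sigma$ and $b_0=\sup\supp\sigma$, which may be infinite. By Step~2, $a_0<b_0$. Since $R$ is arbitrary, we have proved that $g\ge0$ a.e.\ in $(-\infty,b_0)$. The function $-g(-\,\cdot)$ also satisfies \eqref{eq:1d}, with the reflected measure, so $g\le0$ a.e.\ in $(a_0,\infty)$. In particular, $g=0$ a.e.\ in $(a_0,b_0)$.

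Finally, let $\varphi\in C^\infty_c((a_0,b_0))$ be non-negative. Then $\nabla^\alpha\varphi\ge0$ to the left of $a_0$ and $\nabla^\alpha\varphi\le0$ to the right of $b_0$. Hence
\[
\int\varphi\,d\sigma=-\int g\,\nabla^\alpha\varphi\,dx\le0.
\]
So $\sigma((a_0,b_0))=0$, and $\sigma=0$ by Step~2. This contradiction completes the proof.
\end{proof}

\section{Proof of the cubic inequality}\label{sec:cubic}

\subsection{The estimate at unit scale}
Let
\[
\kappa=\frac{\alpha s}2,\qquad\beta=\frac{\alpha-\kappa}3,\qquad
\Lambda(x,y)=\frac{|x-y|^\kappa}{(1+|x|+|y|)^{n+2\kappa}}.
\]
Then $2\kappa<\alpha$, and $\beta>\frac13-s$ because $\kappa<2s$. For a bounded Lipschitz function $f$ and $\tau\in(0,1]$, recall that $M_f=(\nabla^\alpha f,f\nabla^\alpha f)$ and define
\begin{align*}
e(f)&=\int_{B_1}\int_{B_1}|f(x)-f(y)|^3\,dx\,dy,\\
A(f)&=\iint\frac{|f(x)-f(y)|^3}{|x-y|^{n+\alpha}}\,\Lambda(x,y)\,dx\,dy,\\
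d_\tau(f)&=\int|P_\tau M_f|\,\gamma_1\,dx-\bigg|\int(P_\tau M_f)\,\gamma_1\,dx\bigg|\ge0.
\end{align*}

\begin{proposition}\label{res:unit}
For every $\eps>0$ there is $\tau=\tau(n,\alpha,\eps)\in(0,1]$ such that
\[
e(f)\le\eps A(f)+\tau^{-1}d_\tau(f)
\]
for all Lipschitz functions $f$ with $\|f\|_{L^\infty}\le1$.
\end{proposition}

\begin{proof}
Suppose that, for some $\eps>0$ and every $j\ge1$, the inequality with $\tau=1/j$ fails for some function $f_j$. Let $\theta_j=e(f_j)^{1/3}\in(0,c]$, let $c_j\in[-1,1]$ be the mean of $f_j$ on $B_1$, and set $g_j=(f_j-c_j)/\theta_j$. Then
\begin{equation}\label{eq:contra}
e(g_j)=1,\qquad A(g_j)\le\frac1\eps,\qquad d_{1/j}(f_j)\le\frac{\theta_j^3}j.
\end{equation}

\emph{Step 1: compactness.}
For $R\ge1$, the bound on $A(g_j)$ gives
\[
\int_{B_R}\int_{B_R}\frac{|g_j(x)-g_j(y)|^3}{|x-y|^{n+3\beta}}\,dx\,dy\le CR^{n+2\kappa}.
\]
Hence the mean of $|g_j(x)-g_j(y)|^3$ over $B_R\times B_R$ is at most $CR^{\alpha+\kappa}$. Since $g_j$ has zero mean on $B_1$, telescoping the means over dyadic balls yields $\int_{B_R}|g_j|^3\,dx\le CR^{n+\alpha+\kappa}$. By H\"older's inequality on dyadic annuli,
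\[
\int_{\R^n\setminus B_R}g_j^2\,w\,dx\le CR^{(2\kappa-\alpha)/3},
\]
which tends to $0$ as $R\to\infty$, uniformly in $j$. The embedding $W^{\beta,3}(B_R)\subset L^3(B_R)$ is compact. So, along a subsequence, $g_j\to g$ in $L^3_{\loc}$ and in $L^2_w$, with $g\in W^{\beta,3}_{\loc}(\R^n)$ and $e(g)=1$. In particular, $g$ is not constant.

Set $m_j=P_{1/j}\nabla^\alpha g_j$ and $a_j=P_{1/j}(g_j\nabla^\alpha g_j)$. For every Schwartz function $\varphi$ we have $\|P_{1/j}\varphi-\varphi\|_*\to0$, so Lemma~\ref{res:Q} gives
\begin{equation}\label{eq:weak}
\int\varphi\,m_j\,dx\to\langle D^\alpha g,\varphi\rangle,\qquad\int\varphi\,a_j\,dx\to\langle Q(g),\varphi\rangle.
\end{equation}

\emph{Step 2: the direction of $M_{f_j}$ is almost constant.}
We have
\[
P_{1/j}M_{f_j}=\theta_jV_j,\qquad\text{where}\quad V_j=(m_j,\ c_jm_j+\theta_ja_j).
\]
Choose a unit vector $\xi_j=(v_j,v_j')\in\R^n\times\R^n$ such that $\xi_j\cdot\int V_j\gamma_1\,dx=|\int V_j\gamma_1\,dx|$. By \eqref{eq:contra},
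\begin{equation}\label{eq:defect}
\int(|V_j|-\xi_j\cdot V_j)\,\gamma_1\,dx\le\frac{\theta_j^2}j.
\end{equation}
The vectors $\int V_j\gamma_1\,dx$ are bounded, by \eqref{eq:weak} with $\varphi=\gamma_1$. Hence \eqref{eq:defect} implies
\begin{equation}\label{eq:mass}
\int|V_j|\,\gamma_1\,dx\le C.
\end{equation}
Now $\big|V_j-|V_j|\xi_j\big|^2=2|V_j|(|V_j|-\xi_j\cdot V_j)$. By \eqref{eq:defect}, \eqref{eq:mass} and the Cauchy--Schwarz inequality,
\[
\int\big|V_j-|V_j|\xi_j\big|\,\gamma_1\,dx\le\frac{C\theta_j}{\sqrt j}.
\]
The factor $\theta_j$ on the right is what makes the cubic power work. Indeed, subtract $c_j$ times the first component from the second and divide by $\theta_j$. With $z_j=(v_j'-c_jv_j)/\theta_j$, we obtain
\begin{equation}\label{eq:parallel}
\int\Big(\big|m_j-v_j|V_j|\big|+\big|a_j-z_j|V_j|\big|\Big)\gamma_1\,dx\le\frac C{\sqrt j}.
\end{equation}

\emph{Step 3: conclusion.}
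By \eqref{eq:mass}, along a further subsequence $|V_j|\Leb n$ converges locally weakly$^*$ to a non-negative Radon measure $\sigma$, and $v_j\to v$. From \eqref{eq:weak} and \eqref{eq:parallel} we get $D^\alpha g=v\sigma$ and
\[
z_j\int\varphi\,|V_j|\,dx\to\langle Q(g),\varphi\rangle\quad\text{for all }\varphi\in C^\infty_c(\R^n).
\]
Since $g$ is not constant, $\sigma\neq0$ by Lemma~\ref{res:inversion}. Choosing $\varphi$ with $\int\varphi\,d\sigma\ne0$, we see that $z_j$ converges to some $z\in\R^n$. Hence $Q(g)=z\sigma$. By Theorem~\ref{res:liouville}, $g$ is constant, a contradiction.
\end{proof}

\subsection{Summation over positions and scales}

\begin{proof}[Proof of Theorem~\ref{res:cubic}]
Let $\mathcal E(f)$ be the left-hand side of \eqref{eq:cubic}. By Lemma~\ref{res:approx}, Fatou's lemma and homogeneity, we may assume that $f\in W^{1,1}\cap W^{1,\infty}$ and $\|f\|_{L^\infty}\le1$. In particular, $\mathcal E(f)<\infty$.

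We apply Proposition~\ref{res:unit} to $f_{z,r}(x)=f(z+rx)$ and integrate with respect to $r^{-1-\alpha}\,dz\,dr$ on $\R^n\times(0,\infty)$. By Tonelli's theorem and scaling, the first term gives
\begin{align*}
\int_0^\infty\!\!\int e(f_{z,r})\,\frac{dz\,dr}{r^{1+\alpha}}
&=\iint|f(x)-f(y)|^3\int_0^\infty\frac{|B_r(x)\cap B_r(y)|}{r^{2n+1+\alpha}}\,dr\,dx\,dy\\
&=c_1\,\mathcal E(f),
\end{align*}
with $c_1=c_1(n,\alpha)>0$.

For the second term, we note that, for $x\ne y$ and $t=|x-y|/r$,
\[
\int\Lambda\Big(\frac{x-z}r,\frac{y-z}r\Big)\frac{dz}{r^n}\le c\int\frac{t^\kappa\,du}{(1+t+|u|)^{n+2\kappa}}\le\frac{c\,t^\kappa}{(1+t)^{2\kappa}}.
\]
The last expression is integrable with respect to $dt/t$. Therefore
\[
\int_0^\infty\!\!\int A(f_{z,r})\,\frac{dz\,dr}{r^{1+\alpha}}\le c_2\,\mathcal E(f),
\]
with $c_2=c_2(n,\alpha)$.

For the third term, we have $M_{f_{z,r}}(x)=r^\alpha M_f(z+rx)$, so that
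\[
d_\tau(f_{z,r})=r^\alpha\Big(P_{r^2}|P_{\tau r^2}M_f|(z)-|P_{(1+\tau)r^2}M_f|(z)\Big).
\]
The function $N(t)=\|P_tM_f\|_{L^1}$ is non-increasing, and $0\le N\le\|M_f\|_{L^1}\le2\|\nabla^\alpha f\|_{L^1}$. Thus the integral in $r$ telescopes:
\begin{align*}
\int_0^\infty\!\!\int d_\tau(f_{z,r})\,\frac{dz\,dr}{r^{1+\alpha}}
&=\int_0^\infty\big(N(\tau r^2)-N((1+\tau)r^2)\big)\frac{dr}r\\
&\le\log\Big(1+\frac1\tau\Big)\|\nabla^\alpha f\|_{L^1}.
\end{align*}

Altogether,
\[
c_1\mathcal E(f)\le\eps c_2\,\mathcal E(f)+\frac1\tau\log\Big(1+\frac1\tau\Big)\|\nabla^\alpha f\|_{L^1}.
\]
Choosing $\eps=c_1/(2c_2)$ and absorbing the first term on the right, we obtain \eqref{eq:cubic}.
\end{proof}

\section{Optimal Besov regularity}\label{sec:besov}

For a finite non-negative measure $\sigma$ on $\R^n$ and $r\in(0,\infty]$, we consider the Wolff potentials
\[
W_r^\sigma(x)=\int_0^r\Big(\frac{\sigma(B_t(x))}{t^{n-\alpha}}\Big)^2\frac{dt}t,\qquad W^\sigma=W^\sigma_\infty.
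\]
We use the following two known results.
\begin{enumerate}
\item[(A)] A Borel set has positive capacity $\Capa$ if and only if it contains the compact support of a measure $\sigma\neq0$ with $\int W^\sigma\,d\sigma<\infty$. This is Wolff's inequality together with the dual definition of capacity, see \cite[Chapter~2 and Section~4.5]{AH96}.
\item[(B)] If $n=1$ and $S\subset\R$ is compact with $\Capa(S)>0$, then $S$ supports a non-negative measure $\sigma\ne0$ with $k*\sigma\in L^\infty(\R)$. See \cite[main Theorem and Theorem~1.1]{MPV05} and \cite[Theorem~4.7]{ENV10}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{res:besov}]
\emph{Step 1: sufficiency.}
For $q=\infty$, \eqref{eq:besov} follows from \eqref{eq:translation} and $\|\delta_hf\|_{L^p}^p\le(2\|f\|_{L^\infty})^{p-1}\|\delta_hf\|_{L^1}$. So it is enough to treat $p>1$ and $q=\max\{p,2p'\}$.

If $p\ge3$, then $q=p$, and we use \eqref{eq:cubic} with $\|\delta_hf\|_{L^p}^p\le(2\|f\|_{L^\infty})^{p-3}\|\delta_hf\|^3_{L^3}$. If $1<p<3$, let $t=\frac3{2p'}\in(0,1)$, so that $\frac1p=1-t+\frac t3$ and $q=\frac3t$. By H\"older's inequality,
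\[
\frac{\|\delta_hf\|_{L^p}}{|h|^{\alpha/p}}\le\Big(\frac{\|\delta_hf\|_{L^1}}{|h|^\alpha}\Big)^{1-t}\Big(\frac{\|\delta_hf\|_{L^3}}{|h|^{\alpha/3}}\Big)^t,
\]
and \eqref{eq:besov} follows from \eqref{eq:translation} and \eqref{eq:cubic}.

\smallskip
\emph{Step 2: necessity of $q\ge p$.}
Suppose that the inclusion holds with $q<\infty$. By the closed graph theorem it is continuous. Given an integer $N\ge1$, let $r_j=2^{-j-j_0}$ for $j=1,\dots,N$, with $j_0\ge1$ so large that $N_j=\lfloor r_j^{\alpha-n}/N\rfloor\ge1$ for all these $j$. Define
\[
f=\sum_{j=1}^N\sum_{i=1}^{N_j}\eta_{r_j}(\cdot-x_{ij}),
\]
where the points $x_{ij}$ are at mutual distance at least $10$. Then $\|f\|_{L^\infty}=1$ and
\[
\|f\|_{L^1}+|D^\alpha f|(\R^n)\le c\sum_{j=1}^NN_jr_j^{n-\alpha}\le c.
\]
For $4r_j\le|h|<8r_j$, we have $\|\delta_hf\|_{L^p}^p\ge cN_jr_j^n\ge c|h|^\alpha/N$. Hence $[f]^q_{B^{\alpha/p}_{p,q}}\ge cN^{1-q/p}$. Letting $N\to\infty$, we get $q\ge p$.

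\smallskip
\emph{Step 3: necessity of $q\ge2p'$.}
Let $p>1$ and $q<2p'$, and choose $b>\frac12$ with $bq\le p'$. For $j\ge0$, set
\[
\theta_j=(j+j_0)^{-b},\qquad\ell_j=(2^j\theta_j)^{-1/s}.
\]
For $j_0$ large, $2^{-1/s}\le\ell_{j+1}/\ell_j<\frac12$ for all $j$. Let $S\subset\R$ be the symmetric Cantor set whose $j$-th generation consists of $2^j$ intervals of length $\ell_j$. Its natural probability measure $m$ satisfies $m(B_t(x))\le c\,\theta_jt^s$ for $\ell_{j+1}\le t\le\ell_j$. Since $\sum_j\theta_j^2<\infty$, the one-dimensional potential $W^m$ is bounded. By (A) and (B), there is a probability measure $\sigma$ on $S$ such that $F=k*\sigma\in L^\infty(\R)$.

Let $\Sigma=S\times[0,1]^{n-1}$, let $\zeta\in C_c^\infty(\R^n)$ be non-negative and equal to $1$ on $\Sigma$, and set $f(x)=\zeta(x)F(x_1)$. By Lemmas~\ref{res:Q}(iii) and~\ref{res:local}, $f\in BV^\alpha\cap L^\infty$ and
\[
D^\alpha_1f=\zeta\,(\sigma\otimes\Leb{n-1})+H_1\Leb n,\qquad H_1\in L^1(\R^n).
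\]
The $2\ell_j$-neighborhood of $\Sigma$ has volume at most $C2^j\ell_j$, which tends to $0$. So, for $j$ large and $r\in[\ell_j/2,\ell_j]$, the integral of $\varrho_r*D_1^\alpha f$ over the $\ell_j$-neighborhood of $\Sigma$ is at least $\frac12$. By H\"older's inequality,
\[
u(r):=r^{\alpha/p'}\|\varrho_r*D^\alpha f\|_{L^p}\ge C^{-1}\big(\ell_j^{\alpha}\,2^{-j}\ell_j^{-1}\big)^{1/p'}=C^{-1}\theta_j^{1/p'}.
\]
These intervals of radii are disjoint and $\sum_j\theta_j^{q/p'}=\infty$. Hence $u\notin L^q(dr/r)$.

On the other hand, $\varrho_r*D^\alpha f=(\nabla^\alpha\varrho_r)*f$, and $\nabla^\alpha\varrho_r$ has zero mean. By \eqref{eq:cutoff},
\[
u(r)\le c\int\frac{\|\delta_hf\|_{L^p}}{|h|^{\alpha/p}}\,\omega\Big(\frac{|h|}r\Big)\frac{dh}{|h|^n},\qquad\omega(t)=\frac{t^{n+\alpha/p}}{(1+t)^{n+\alpha}}.
\]
Since $p>1$, we have $\omega\in L^1(dt/t)$, and Schur's test gives $\|u\|_{L^q(dr/r)}\le c[f]_{B^{\alpha/p}_{p,q}}$. Therefore $f\notin B^{\alpha/p}_{p,q}(\R^n)$.

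Finally, let $p=1$ and $q<\infty$. We have $B^\alpha_{1,q}\cap L^\infty\subset B^{\alpha/\tilde p}_{\tilde p,\tilde pq}$ for every $\tilde p>1$, and $\tilde pq<2\tilde p'$ if $\tilde p$ is close to $1$. So this case follows from the previous one.
\end{proof}

\section{Fine properties and chain rule}\label{sec:fine}

\subsection{Null sets}
We use the following known facts on the capacity.
\begin{enumerate}
\item[(C)] $\Capa$ is countably subadditive and vanishes on sets of finite $\Haus{n-\alpha}$ measure \cite[Theorem~5.1.9]{AH96}.
\item[(D)] If $S$ is compact and $\Capa(S)=0$, then there are $\varphi_j\in C^\infty_c(\R^n)$ with $\varphi_j\ge1$ on $S$ and $\varphi_j\to0$ in $W^{2\alpha/3,3/2}(\R^n)$ \cite[Section~4.4]{AH96}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{res:fine}(i)]
Let $\mathcal R$ be the vector Riesz transform, with symbol $i\xi/|\xi|$, so that $\nabla^\alpha=(-\Delta)^{\alpha/2}\mathcal R$. Let $\psi\in C^\infty_c(\R^n)$ and let $f^t$ be as in Lemma~\ref{res:approx}. By Plancherel's theorem,
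\[
\int\psi\,\nabla^\alpha f^t\,dx=-c\iint\frac{(f^t(x)-f^t(y))(\mathcal R\psi(x)-\mathcal R\psi(y))}{|x-y|^{n+\alpha}}\,dx\,dy.
\]
As $t\to0^+$, the left-hand side tends to $\int\psi\,dD^\alpha f$. We have $[f^t]_{W^{\alpha/3,3}}\le2[f]_{W^{\alpha/3,3}}$, and $\mathcal R$ commutes with $\delta_h$ and is bounded on $L^{3/2}$. So H\"older's inequality gives
\begin{equation}\label{eq:pairing}
\bigg|\int\psi\,dD^\alpha f\bigg|\le c\,[f]_{W^{\alpha/3,3}}\,[\psi]_{W^{2\alpha/3,3/2}},
\end{equation}
where $[f]_{W^{\alpha/3,3}}<\infty$ by Theorem~\ref{res:cubic}.

Let $S$ be compact with $\Capa(S)=0$, let $U\supset S$ be open, and let $\varphi_j$ be as in (D). Choose $\zeta\in C^\infty_c(U;[0,1])$ equal to $1$ on $S$, and a smooth $\Theta\colon\R\to[0,1]$ with $\Theta(0)=0$ and $\Theta=1$ on $[1,\infty)$. Then $\psi_j=\zeta\,\Theta(\varphi_j)$ equals $1$ on $S$ and tends to $0$ in $W^{2\alpha/3,3/2}$. By \eqref{eq:pairing}, $|D^\alpha f(S)|\le|D^\alpha f|(U\setminus S)$. Since $U$ is arbitrary, $D^\alpha f(S)=0$. This holds for every compact subset $S$ of $A$, so $|D^\alpha f|(A)=0$ by inner regularity.
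\end{proof}

\subsection{Lebesgue points}
For a finite $\R^n$-valued measure $\nu$, let
\[
k_r\nu(x)=\int_{|x-y|>r}k(x-y)\cdot d\nu(y).
\]
The next estimate combines the bound of Eiderman, Nazarov and Volberg \cite[Theorem~4.6]{ENV10} with the weak-type theorem of Nazarov, Treil and Volberg \cite{NTV98}, quoted as Theorem~4.5 in \cite{ENV10}. Both are applied to a suitable multiple of $\sigma/a$.
\begin{enumerate}
\item[(E)] If $\sigma\ge0$ is finite and $W^\sigma\le a^2$ on $\supp\sigma$, then, for all $\lambda>0$,
\[
\sigma\Big(\Big\{\sup_{r>0}|k_r\nu|>\lambda\Big\}\Big)\le\frac{c\,a}\lambda\,|\nu|(\R^n).
\]
\end{enumerate}
The following lemma is a routine consequence of (E). Together with part (i), it proves Theorem~\ref{res:fine}(ii).

\begin{lemma}\label{res:lebesgue}
If $g\in BV^{\alpha,p}(\R^n)$ for some $p\in[1,\infty]$, then all points outside a Borel set of zero capacity are Lebesgue points of $g$.
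\end{lemma}

\begin{proof}
By Lemma~\ref{res:local}, we may assume $g\in BV^\alpha(\R^n)$. Let $\nu=D^\alpha g$. Splitting the integral in \eqref{eq:ftc} at distance $2r$ from $x$, we find
\begin{equation}\label{eq:osc}
\frac1{r^n}\int_{B_r(x)}|g(y)-k_{2r}\nu(x)|\,dy\le c\,r\int_r^\infty\frac{|\nu|(B_t(x))}{t^{n-\alpha}}\,\frac{dt}{t^2}.
\end{equation}
The right-hand side tends to $0$ with $r$ whenever $|\nu|(B_t(x))=o(t^{n-\alpha})$ as $t\to0^+$. The set where this fails is $\sigma$-finite with respect to $\Haus{n-\alpha}$ by \cite[Theorem~2.56]{AFP00}, so it has zero capacity by (C). It remains to show that, for each $\lambda>0$, the Borel set
\[
A_\lambda=\Big\{x:\limsup_{r,r'\to0^+}|k_r\nu(x)-k_{r'}\nu(x)|>2\lambda\Big\}
\]
has zero capacity.

Otherwise, by (A), there is a measure $\sigma\ne0$ with compact support in $A_\lambda$ such that $W^\sigma<\infty$ $\sigma$-a.e. By Egorov's theorem, after restricting $\sigma$ to a compact set, we may assume that
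\[
a(r)^2:=\sup_{\supp\sigma}W^\sigma_r\to0\quad\text{as }r\to0^+.
\]
Partition $\R^n$ into congruent cubes $I$ of diameter $r/2$, and let $\sigma_I$ be the restriction of $\sigma$ to $I$. For $x\in\supp\sigma_I$ and $t>r/2$ we have $\sigma_I(B_t(x))=\sigma(I)$. Hence $W^{\sigma_I}\le c\,W^{\sigma_I}_r\le c\,a(r)^2$ on $\supp\sigma_I$.

Let $\nu_I$ be the restriction of $\nu$ to the concentric cube $3I$. At every point of $I\cap A_\lambda$ we have $\sup_t|k_t\nu_I|>\lambda$. So (E) gives $\sigma(I)\le c\,a(r)\lambda^{-1}|\nu|(3I)$. Summing over $I$ and letting $r\to0^+$, we obtain $\sigma=0$, a contradiction.
\end{proof}

\begin{remark}\label{rem:bmo}
Let $n=1$, let $m$ be the Cantor measure of Section~\ref{sec:besov} with $\theta_j\equiv1$, and let $F=k*m$. Then $|D^\alpha F|(\R)=1$ and $m(B_t(x))\le ct^s$, so $F\in BMO(\R)$ by the estimate \eqref{eq:osc}. However, the argument in Step~3 of the proof of Theorem~\ref{res:besov} gives $[F]_{B^{\alpha/p}_{p,q}}=\infty$ for all $p\in(1,\infty)$ and $q<\infty$. So \eqref{eq:cubic} fails with $BMO$ in place of $L^\infty$.
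\end{remark}

\subsection{The chain rule}

\begin{proof}[Proof of Theorem~\ref{res:chain}]
The bracket in the definition of $T_\Phi(f)$ is the error of the trapezoidal rule for the integral of $\Phi'$ from $f(x)$ to $f(y)$. It is therefore bounded by $\frac L{12}|f(y)-f(x)|^3$, and \eqref{eq:remainder} follows from Theorem~\ref{res:cubic}.

The functions $f_\eps=\varrho_\eps*f$ and $g_\eps=\varrho_\eps*g$ are bounded and Lipschitz. For them, \eqref{eq:chain} and \eqref{eq:leibniz} hold pointwise, since the corresponding integrands agree. We test these identities with $\varphi\in C^\infty_c(\R^n)$ and let $\eps\to0^+$. The left-hand sides and the terms of the form \eqref{eq:NL} converge by \eqref{eq:decay} and dominated convergence.

The differences $f_\eps(y)-f_\eps(x)$ are averages of diagonal translates of $f(y)-f(x)$. By Theorem~\ref{res:cubic}, they converge to $f(y)-f(x)$ in $L^3(\R^{2n};|x-y|^{-n-\alpha}dx\,dy)$. They also converge a.e., so $T_\Phi(f_\eps)\to T_\Phi(f)$ in $L^1$ by the generalized dominated convergence theorem.

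The remaining terms have the form
\[
\int\varphi\,\Theta(f_\eps)\,\nabla^\alpha g_\eps\,dx=\int\varrho_\eps*\big(\varphi\,\Theta(f_\eps)\big)\,dD^\alpha g
\]
with $\Theta$ continuous, up to exchanging $f$ and $g$ or taking $g=f$. If $x$ is a Lebesgue point of $f$, then $\sup_{B_\eps(x)}|f_\eps-f^\star(x)|\to0$, so the last integrand tends to $\varphi(x)\Theta(f^\star(x))$. By Theorem~\ref{res:fine}(ii), this happens $|D^\alpha g|$-a.e. By dominated convergence, the integral tends to $\int\varphi\,\Theta(f^\star)\,dD^\alpha g$. This proves \eqref{eq:chain} and \eqref{eq:leibniz}.

Finally, let $f\in L^1(\R^n)$. As $R\to\infty$, we have $\eta_Rf_\eps\to f_\eps$ boundedly and in $W^{1,1}$, and hence $\nabla^\alpha(\eta_Rf_\eps)\to\nabla^\alpha f_\eps$ in $L^1$. Therefore
\[
\int f_\eps\,dD^\alpha g=-\int g\,\nabla^\alpha f_\eps\,dx=-\int g_\eps\,dD^\alpha f.
\]
Letting $\eps\to0^+$ and using Theorem~\ref{res:fine}(ii) on both sides, we obtain \eqref{eq:ibp}.
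\end{proof}

\end{document}
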